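# Explicit limit laws and asymptotically exact inference for conical-hull estimators of directional edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under constant returns-to-scale, the data envelopment analysis (DEA) estimator of a production set is the conical hull of the sample. Its pointwise error distribution has been described for smooth, strictly curved frontiers through a simulated convex hull. We find the limit in closed form, in every dimension and under weaker conditions: it is a Dirichlet average of powers of Poisson arrival times. We then drop smoothness altogether. We determine the optimal rate at every point of every convex cone, give a necessary and sufficient condition for a limit law to exist, and show that all limits have one product form. A limit may fail to exist even for a twice continuously differentiable, strictly concave frontier. Nevertheless, we construct confidence sets whose level is asymptotically exact, uniformly over convex cones, and whose diameter has the optimal order at each cone. No upper confidence limit can have both properties.

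## 1. Introduction

Let $\Psi\subset\mathbb R_+^{p+q}$ be a closed convex cone containing no point $(0,y)$ with $y\ne0$. We observe independent pairs $(X_i,Y_i)$, $1\le i\le n$, with a common density $f$, and assume that $\Psi$ is the smallest closed convex cone of probability one. Fix an interior point $(x_0,y_0)$ of $\Psi$. The directional edge and its estimator are
$$
\lambda_0=\sup\{\lambda>0:(x_0,\lambda y_0)\in\Psi\},\qquad
\hat\lambda=\sup\{\lambda>0:(x_0,\lambda y_0)\in\widehat\Psi\},
$$
where $\widehat\Psi$ is the conical hull of the sample and $\sup\emptyset=0$. We study the error $\Delta_n=\lambda_0-\hat\lambda$. We assume $p+q\ge3$, since for $p=q=1$ the estimator is a sample maximum.

In production theory, $X_i$ and $Y_i$ are the inputs and outputs of a firm, and $\Psi$ is a technology with constant returns-to-scale (CRS). The number $\lambda_0$ is the factor by which a firm at $(x_0,y_0)$ could expand its outputs. Simar and Wilson (2026) survey the statistical theory.

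Park, Jeong and Simar (2010), hereafter PJS, proved that $\Delta_n=O_p(n^{-2/(p+q)})$ for twice continuously differentiable frontiers. Their main theorem (Theorems 2 and 4 there) also assumes a definite Hessian and a continuous positive density. It approximates the law of $n^{2/(p+q)}\Delta_n$ by that of a functional of $n$ simulated points, which depends on an unknown constant $\kappa$. For variable returns-to-scale, Gijbels et al. (1999) found an explicit limit in the plane. Jeong and Park (2006) and Kneip, Simar and Wilson (2008) gave implicit descriptions in higher dimensions, and Kneip, Simar and Wilson (2015) studied moments. These results also concern smooth frontiers.

Related questions arise for random polytopes. Calka, Schreiber and Yukich (2013) obtained a functional limit theorem for the radial function of a random hull in a ball, with explicit distributions in the plane. Kabluchko and Zaporozhets (2020) and Kabluchko and Steigenberger (2025) gave integral formulas for absorption probabilities of Gaussian and beta polytopes. Kabluchko (2026) found a distributional identity for the radial function of the planar Brownian hull.

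Our first aim is to identify the limit in the PJS theorem. Put $m=p+q-1$. Theorem 2 shows, in particular, that
$$
(c_{m-1,0}\,\kappa n)^{2/(p+q)}\Delta_n\ \longrightarrow\ \sum_{j=1}^m\Theta_j^2\,T_j^{2/(p+q)} \tag{1}
$$
in total variation, with an explicit constant $c_{m-1,0}$. Here and below, $T_1<T_2<\cdots$ are the arrival times of a unit-rate Poisson process, and $\Theta$ is an independent uniform point on the unit sphere of $\mathbb R^m$. To our knowledge, this formula is new.

One would like a limit theorem at every point of every cone, since technologies may have kinks and flat pieces. We show that there is none, and prove what holds in its place. Section 2 gives the optimal rate without smoothness. Section 3 proves (1) and characterizes the existence and form of limit laws. Section 4 gives a pivot that is asymptotically uniform whatever the shape of the frontier.

## 2. Rate of convergence

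Following PJS, we pass to a section of the cone. Put $d=m-1$. Let the columns of $Q$ be an orthonormal basis of the orthogonal complement of $(x_0,0)$ and $(0,y_0)$. Every nonzero point of $\Psi$ can be written uniquely as
$$
u\{(x_0,wy_0)+Qz\},\qquad u>0,\quad w\ge0,\quad z\in\mathbb R^d.
$$
The pairs $(z,w)$ that occur form a compact convex set $K$ with $(0,1)$ in its interior. The observations give points $(Z_i,W_i)$ with a law $\mu$ whose density is
$$
f^*(z,w)=\|x_0\|\,\|y_0\|\int_0^\infty u^m f\big(u\{(x_0,wy_0)+Qz\}\big)\,du .
$$
The set $K$ is the convex hull of the support of $\mu$.

Let $G(z)=\max\{w:(z,w)\in K\}$, with $G=-\infty$ off the projection $\Omega$ of $K$. Then $G$ is concave and $G(0)=\lambda_0$. The event $\mathcal F_n=\{0\in\operatorname{conv}(Z_1,\dots,Z_n)\}$ has probability tending to one. On this event,
$$
\hat\lambda=\max\{w:(0,w)\in\operatorname{conv}\{(Z_i,W_i)\}_{i\le n}\}=\inf_b\max_i\,(W_i-b^\top Z_i). \tag{2}
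$$
Off $\mathcal F_n$, the infimum is $-\infty$ and $\hat\lambda=0$.

Define
$$
D(t)=\inf_{b\in\mathbb R^d}\mu\{w>\lambda_0-t+b^\top z\},\qquad
\delta(v)=\sup\{t\in[0,\lambda_0]:D(t)\le v\},\qquad \delta_n=\delta(1/n).
$$
The function $D$ is nondecreasing, and $D(0+)=0$. It is positive for $t>0$, because $(0,\lambda_0-t)$ is interior to $K$ for small $t$. Thus $\delta(v)>0$ for $v>0$, and $\delta(0+)=0$.

We begin with two lemmas. The first is a form of the relation between convex hulls and halfspace depth; see Hayakawa, Lyons and Oberhauser (2023).

**Lemma 1.** *For $0<t<\lambda_0$,*
$$
(1-D(t))^n\le P(\Delta_n>t)\le P\{\operatorname{Bin}(n,D(t))\le d\}\le 2^de^{-nD(t)/2}.
$$

*Proof.* If the halfspace $\{w\ge\lambda_0-t+b^\top z\}$ contains no observation, then $\Delta_n>t$. This gives the first inequality. The last is Markov's inequality applied to $2^{-\operatorname{Bin}}$.

For the middle one we use the following theorem of Campi and Garatti (2008). Minimize a linear function over a closed convex subset of $\mathbb R^m$, subject to $n$ i.i.d. closed convex constraints. Suppose that, for every finite family of constraints, the feasible set has nonempty interior and the minimizer exists and is unique. Then the conditional probability $V$ that the minimizer violates one further constraint satisfies $P(V>v)\le P\{\operatorname{Bin}(n,v)\le m-1\}$.

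For a positive integer $j$, apply this to the minimization of $a$ over $\{(a,b):a\ge\|b\|^2/j-j\}$, subject to $W_i\le a-\|b\|^2/j+b^\top Z_i$. If $\Delta_n>t$, then by (2) the minimizer has $a<\lambda_0-t$ for all large $j$, and hence $V\ge D(t)$. Fatou's lemma completes the proof. ∎

To express $D$ through the frontier, we use an assumption that places no condition on its shape.

**(A)** For some positive constants $r\le R$, $\varepsilon$, $f_-$ and $f_+$, the set $K$ lies in the ball of radius $R$ about the origin, $f^*\le f_+$, and $G$ is finite on $\{\|z\|\le r\}$. Moreover, $f^*\ge f_-$ on
$$N=\{(z,w):\|z\|\le r,\ G(z)-\varepsilon\le w\le G(z)\}.$$

Under (A), the letters $c$ and $C$ denote positive constants depending only on $d$ and the constants in (A). Put
$$
\psi(z)=2\lambda_0-G(z)-G(-z),\qquad \mathcal M(t)=\{\|z\|\le r:\psi(z)\le t\},\qquad \mathcal V(t)=t\,|\mathcal M(t)|,
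$$
where $|\cdot|$ is volume. The function $\psi$ is even and convex, vanishes at zero, and is at most $2R$ on $\{\|z\|\le r\}$. Hence, for $s\ge1$ and $t\le R$,
$$
s\mathcal V(t)\le\mathcal V(st)\le s^m\mathcal V(t),\qquad ct^m\le\mathcal V(t)\le Ct. \tag{3}
$$
The next lemma adapts the classical comparison of caps with Macbeath regions; see Bárány and Larman (1988).

**Lemma 2.** *Under* (A), *$c\mathcal V(t)\le D(t)\le C\mathcal V(t)$ for $0<t\le\lambda_0$.*

*Proof.* Put $\chi_b(z)=G(z)-\lambda_0+t-b^\top z$. For $z\in\mathcal M(t)$ we have $\chi_b(z)+\chi_b(-z)\ge t$. So $\chi_b\ge t/2$ on at least half of $\mathcal M(t)$, which gives the lower bound.

For the upper bound, choose $b$ to minimize the coercive function $\int_\Omega(\chi_b)_+$. Differentiation in $b$ shows that the convex body $S=\{\chi_b\ge0\}$ has centroid zero. Therefore $-S\subset dS$ by the Minkowski–Radon inequality. For $z\in S$, concavity on the segment from $z$ to $-z/d$ gives $\chi_b(z)\le m\chi_b(0)=mt$. For $z\in S/d$, both $z$ and $-z$ lie in $S$, so $\psi(z)\le2t$. It follows that $(r/(2dR))S\subset\mathcal M(t)$. The cap determined by $b$ thus has mass at most $f_+mt|S|\le C\mathcal V(t)$. ∎

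**Theorem 1.** *Under* (A), *$c\le n\mathcal V(\delta_n)\le C$. In particular, $c/n\le\delta_n\le Cn^{-1/m}$. For $s\ge1$,*
$$
P(\Delta_n>s\delta_n)\le Ce^{-cs},\qquad P(\Delta_n\le\delta_n/s)\le C/s .
$$
*The rate is optimal at the given cone. For large $n$, there is a distribution on a convex subcone, with edge $\lambda_0-\delta_n/s$, whose $n$-sample law is within total variation distance $C/s$ of the original one. It satisfies* (A) *with $\varepsilon/2$ and $2f_+$ in place of $\varepsilon$ and $f_+$.*

*Proof.* The bounds on $\delta_n$ follow from its definition, Lemma 2 and (3). These also give $nD(s\delta_n)\ge cs$ when $s\delta_n<\lambda_0$, and $nD(\delta_n/s)\le C/s$. Lemma 1 now yields the probability bounds.

For the last claim, take $t=\delta_n/s$, remove the cap constructed in Lemma 2, and renormalize. The cap has mass at most $C/(ns)$. Its removal lowers $G(0)$ by $t$, and lowers $G$ by at most $mt$ everywhere. ∎

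**Remark 1.** If $\psi(z)=O(\|z\|^2)$, we recover the rate of PJS. If $\psi(z)\asymp\sum_j|z_j|^{k_j}$, then $\delta_n\asymp n^{-1/(1+\sum_j1/k_j)}$. If $G$ is affine near zero, then $\delta_n\asymp1/n$. Thus, for $p+q\ge3$, the normalization $n^{2/(p+q)}$ used for linear frontiers in Theorems 3 and 5 of PJS gives a degenerate limit. Remark 3 supplies a nondegenerate one.

## 3. Asymptotic distribution

We first treat frontiers with positive curvature at the point of interest, and then arbitrary frontiers. Assumption (A) is not imposed unless stated.

### 3.1. The case of a curved frontier

We use two local assumptions.

**(B1)** As $z\to0$, $G(z)=\lambda_0+g^\top z-z^\top\Lambda z+o(\|z\|^2)$, with $\Lambda$ positive definite.

**(B2)** For some $\beta>-1$ and $\theta\in(0,\infty)$, $f^*(z,w)/(G(z)-w)^\beta\to\theta$ as $(z,w)\to(0,\lambda_0)$ with $w<G(z)$.

Assumption (B1) does not require differentiability at any other point. The case $\beta=0$ of (B2) is the continuity of the projected density used by PJS. Other values allow the density to vanish or diverge at the frontier. Put
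$$
\gamma=\frac1{1+\beta+d/2},\qquad \kappa=\theta\det(\Lambda)^{-1/2},\qquad c_{d,\beta}=\frac{\pi^{d/2}\,\Gamma(\beta+1)}{\Gamma(\beta+2+d/2)}.
$$
When $q=1$, $y_0=1$ and $\beta=0$, this $\kappa$ is the constant of PJS.

**Theorem 2.** *Under* (B1) *and* (B2),
$$
(c_{d,\beta}\,\kappa n)^\gamma\Delta_n\ \longrightarrow\ \sum_{j=1}^m\Theta_j^2\,T_j^\gamma
$$
*in total variation, and all positive moments converge.*

The proof needs two lemmas. The first is a Poisson approximation, stated for more general frontiers. Let $g$ be a supergradient of $G$ at zero, and put $\phi(z)=\lambda_0+g^\top z-G(z)\ge0$.

**Lemma 3.** *Assume* (B2). *Suppose that positive numbers $a_n\to0$ and invertible matrices $A_n\to0$ satisfy*
$$
n\theta a_n^{1+\beta}|\det A_n|\to1,\qquad \phi_n(z):=\phi(A_nz)/a_n\to\phi_0(z)\quad\text{for all }z,
$$
*where $\phi_0$ is finite and tends to infinity with $\|z\|$. Let $\Pi$ be a Poisson process with intensity $(\tau-\phi_0(z))^\beta$ on $\{\tau>\phi_0(z)\}$. Let $\xi$ be the value at zero of its lower convex envelope. Then $\Delta_n/a_n\to\xi$ in total variation. Almost surely, $\xi=\ell(0)$, where the affine function $\ell$ interpolates the unique $m$ points of $\Pi$ whose projections surround zero and whose hyperplane has no point of $\Pi$ below it.*

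*Proof.* The envelope is finite everywhere. Also $\xi>0$, since only finitely many points have $\tau\le1$. Let $\ell$ be an affine minorant of the envelope with $\ell(0)=\xi$. The nonempty open convex set $O=\{\phi_0(z)<\tau<\ell(z)\}$ contains no point of $\Pi$.

We claim that $O$ is almost surely bounded. Otherwise it contains a half-infinite tube with a rational starting point and a rational radius $\rho$. Fix these two quantities. For large $L$, take a $\rho/(4L)$-net of $O(L^d)$ directions. Some direction in the net gives an empty tube of radius $\rho/4$ and length $L$, on which $\rho/2\le\tau-\phi_0(z)\le C'L$. Any such tube has intensity mass at least $c'L^{\min(1,1+\beta)}$. A union bound and $L\to\infty$ prove the claim.

Consequently, the convex function $\phi_0-\ell$ grows at least linearly. The points of $\Pi$ off the graph of $\ell$ therefore satisfy $\tau-\ell(z)\ge\eta(1+\|z\|)$ for some random $\eta>0$. Their contribution vanishes along convex combinations approaching $(0,\xi)$. Hence zero lies in the convex hull of the projections of the points on the graph. General position gives the last assertion of the lemma.

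Now map the observations to
$$\big(A_n^{-1}Z_i,\ (\lambda_0+g^\top Z_i-W_i)/a_n\big).$$
On $\mathcal F_n$, their lower envelope at zero is $\Delta_n/a_n$. On bounded sets, their intensity is $(1+o(1))(\tau-\phi_n(z))^\beta1\{\tau>\phi_n(z)\}$. By convexity, $\phi_n\to\phi_0$ locally uniformly, so this intensity converges locally in $L^1$ to that of $\Pi$. We can thus couple the two processes so that they agree on any fixed box with probability tending to one.

Choose $L$ so that, with probability close to one, the set $\{\phi_0(z)-1\le\tau\le\ell(z)\}$ lies in the box $\{\|z\|<L,\ |\tau|<L\}$. For large $n$ we have $|\phi_n-\phi_0|<1$ on $\{\|z\|\le L\}$, and so $\phi_n>\ell$ on $\{\|z\|=L\}$. Since $\phi_n(0)<\ell(0)$, convexity extends this inequality to $\|z\|\ge L$. Every transformed observation on or below $\ell$ therefore lies in the box. Whenever the processes agree there, $\Delta_n/a_n=\xi$. ∎

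The second lemma is the source of the closed form. Write $\operatorname{vol}(u_1,\dots,u_m)$ for the volume of the simplex with vertices $u_i\in\mathbb R^d$.

**Lemma 4.** *Let $u_1,\dots,u_m$ be points of the unit ball of $\mathbb R^d$ with joint density proportional to*
$$\operatorname{vol}(u_1,\dots,u_m)^2\prod_{i}(1-\|u_i\|^2)^\beta .$$
*Given these points, let $U$ be uniform in their simplex. Then*
$$
1-\|U\|^2\overset{\mathcal L}{=}\Theta_m^2+\sum_{j=1}^d\Theta_j^2V_j^\gamma ,
$$
*where the $V_j$ are independent, uniform on $(0,1)$, and independent of $\Theta$.*

*Proof.* We use twice the classical identity
$$
E\Big(1-\sum_j\pi_jx_j\Big)^{-\sum_ja_j}=\prod_j(1-x_j)^{-a_j},\qquad |x_j|<1, \tag{4}
$$
for a Dirichlet vector $\pi$ with parameters $a_j$. With $(a)_k$ denoting the rising factorial, put
$$
F(y)=\sum_{k\ge0}\frac{(1/2)_k}{(1+1/\gamma)_k}\,y^k .
$$

First take the $u_i$ independent, with density proportional to $(1-\|u\|^2)^\beta$. The first coordinate $s_i$ of $u_i$ is symmetric, with $Es_i^{2k}=(1/2)_k/(1/\gamma)_k$. Given $s_i$, the remaining coordinates are centered, with covariance proportional to $(1-s_i^2)I$. Expand the determinant for the volume along its column of ones and its column of first coordinates. After squaring, the cross terms have conditional mean zero. Thus
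$$
E(\operatorname{vol}^2\mid s_1,\dots,s_m)\ \propto\ \sum_{i<j}(s_i-s_j)^2\prod_{k\ne i,j}(1-s_k^2).
$$
The barycentric coordinates of $U$ are Dirichlet with all parameters equal to one. By (4), the first coordinate $U_1$ of $U$ satisfies, for $|x|<1$,
$$
E(1-xU_1)^{-m}\ \propto\ E\frac{(s_1-s_2)^2}{(1-xs_1)(1-xs_2)}\ \Big(E\frac{1-s_1^2}{1-xs_1}\Big)^{d-1}.
$$
The expectations on the right refer to the independent points.

Put $y=x^2$. Since $Es_1=0$, the first factor equals $2\{E(1-xs_1)^{-1}-1\}/x^2$. By the moment formula, this is proportional to $F(y)+2yF'(y)$. Likewise, the expectation in the second factor is proportional to $F(y)$. Normalizing at $x=0$ gives
$$
E(1-xU_1)^{-m}=\Big(1+\frac{2y}{d}\,\frac{\partial}{\partial y}\Big)F(y)^d. \tag{5}
$$
The law of $U$ is rotation invariant, so the coefficient of $y^k$ on the left is
$$
\frac{(m)_{2k}}{(2k)!}\,\frac{(1/2)_k}{(d/2)_k}\,E\|U\|^{2k}
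=\Big(1+\frac{2k}{d}\Big)\frac{(m/2)_k}{k!}\,E\|U\|^{2k}.
$$
Cancelling $1+2k/d$ from the coefficients in (5), we obtain
$$
E(1-y\|U\|^2)^{-m/2}=F(y)^d .
$$

Finally, $E(1-V_j^\gamma)^k=k!/(1+1/\gamma)_k$, so $F(y)=E\{1-y(1-V_j^\gamma)\}^{-1/2}$. The vector $(\Theta_j^2)_{j\le m}$ is Dirichlet with all parameters equal to $1/2$. A second use of (4) gives
$$
F(y)^d=E\Big\{1-y\sum_{j=1}^d\Theta_j^2(1-V_j^\gamma)\Big\}^{-m/2}.
$$
Thus $\|U\|^2$ and the sum in this formula have the same moments. Both are bounded, so they have the same law. ∎

*Proof of Theorem 2.* Lemma 3 applies with $a_n=(\kappa n)^{-\gamma}$, $A_n=a_n^{1/2}\Lambda^{-1/2}$ and $\phi_0(z)=\|z\|^2$. By the Mecke formula, the $m$ points that determine $\ell$ have a joint density proportional to
$$
1\{0\in\operatorname{conv}(z_1,\dots,z_m)\}\ e^{-M(\ell)}\prod_i(\tau_i-\|z_i\|^2)^\beta ,
$$
where $M(\ell)$ is the intensity mass below $\ell$.

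We make a change of variables familiar from beta-Delaunay tessellations [Gusakova, Kabluchko and Thäle (2022)]; see also Gorodzha, Hoehner and Kur (2026) for a spherical analogue. Write
$$
\ell(z)=\|z\|^2+\rho^2-\|z-\zeta\|^2,\qquad \zeta=-\rho u,\qquad z_i=\rho(u_i-u).
$$
Then
$$
\tau_i-\|z_i\|^2=\rho^2(1-\|u_i\|^2),\qquad \ell(0)=\rho^2(1-\|u\|^2),\qquad M(\ell)=c_{d,\beta}\,\rho^{2/\gamma}.
$$
For fixed $z_i$, the map $(\zeta,\rho^2)\mapsto(\tau_1,\dots,\tau_m)$ has Jacobian $2^dd!\operatorname{vol}(z_1,\dots,z_m)$. The subsequent scalings show that $(\rho,u,u_1,\dots,u_m)$ has a density proportional to
$$
\rho^{2m/\gamma-1}e^{-c_{d,\beta}\rho^{2/\gamma}}\ 1\{u\in\operatorname{conv}(u_1,\dots,u_m)\}\operatorname{vol}(u_1,\dots,u_m)\prod_i(1-\|u_i\|^2)^\beta .
$$
Hence $c_{d,\beta}\rho^{2/\gamma}$ has the law of $T_m$. It is independent of $u$, which has the law of $U$ in Lemma 4. Therefore
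$$
c_{d,\beta}^\gamma\,\xi\overset{\mathcal L}{=}\Theta_m^2T_m^\gamma+\sum_{j=1}^d\Theta_j^2(T_mV_j)^\gamma .
$$
Given $T_m$, the ordered values of $T_mV_j$ are distributed as $T_1,\dots,T_d$. Since $\Theta$ is exchangeable, this is the stated law. Convergence of moments follows from Theorem 3 below, whose proof does not use the present theorem. ∎

**Remark 2.** Taking expectations gives the bias explicitly:
$$
E\Delta_n\sim\frac{\Gamma(m+1+\gamma)}{(1+\gamma)\,m!}\,(c_{d,\beta}\,\kappa n)^{-\gamma}.
$$
For $\beta=0$ and $p+q=3,4,5$, the coefficient of $(\kappa n)^{-2/(p+q)}$ is approximately $0.994$, $1.031$ and $1.080$. The first agrees with the planar constant of Gijbels et al. (1999).

Convexity alone supplies the second-order expansion almost everywhere, a fact used for expected volumes by Schütt (1994).

**Corollary 1.** *For every cone $\Psi$ as in Section 1 and almost every interior point $(x_0,y_0)$, the expansion in* (B1) *holds with $\Lambda$ positive semidefinite. Suppose that* (B2) *holds at such a point with $\beta=0$. Then* (1) *holds if $\det\Lambda>0$, and $n^{2/(p+q)}\Delta_n\to0$ in probability otherwise.*

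*Proof.* By Alexandrov's theorem, the boundary of $\Psi$ has a second-order expansion outside a set of surface measure zero. The points $(x,sy)$, with $0<s<1$ and $(x,y)$ in that set, form a Lebesgue null set. At all other interior points the expansion passes to $G$, since $(0,1)$ is interior to $K$.

Suppose that $\Lambda$ is singular. The sets $\mathcal M(t)/\sqrt t$ eventually contain each compact subset of $\{2z^\top\Lambda z<1\}$, which has infinite volume. The lower bound in Lemma 2 uses only $f^*\ge f_-$ on $N$, and this holds for small $r$ and $\varepsilon$. Hence $D(t)/t^{(p+q)/2}\to\infty$, and Lemma 1 applies. ∎

### 3.2. The general case

We now assume only what was stated in Section 1. Take $m$ independent points from $\mu$, and let $\mathcal A$ be the event that their projections surround zero. On $\mathcal A$, let $\ell$ be the affine function interpolating them, and put
$$
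e=\lambda_0-\ell(0),\qquad v=\mu\{w>\ell(z)\}.
$$
Since $v\ge D(e)$, we have $0\le e/\delta(v)\le1$. The following result is an analogue, for hull estimators, of Gnedenko's theorem on the Weibull domain of attraction.

**Theorem 3.** *There exist $a_n>0$ such that $\Delta_n/a_n$ has a nondegenerate weak limit if and only if both of the following hold.*

(a) *For some $\gamma>0$ and all $s>0$, $\delta(su)/\delta(u)\to s^\gamma$ as $u\downarrow0$.*

(b) *The conditional law of $e/\delta(v)$ given $\mathcal A\cap\{v\le u\}$ converges weakly as $u\downarrow0$.*

*In that case $a_n/\delta_n$ has a positive finite limit, and*
$$
\Delta_n/\delta_n\ \Longrightarrow\ T_m^\gamma B ,
$$
*where $B\in[0,1]$ has the limit law in* (b) *and is independent of $T_m$. All positive moments converge.*

*Proof.* **Step 1: a representation.** On $\mathcal F_n$, almost surely exactly one set of $m$ observations solves (2). As in Wagner and Welzl (2001), summing over these sets gives
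$$
E\{h(\Delta_n);\mathcal F_n\}=\binom nm E\{h(e)(1-v)^{n-m};\mathcal A\}.
$$
Given $a_n>0$, let $\nu_n$ be $n^m/m!$ times the law of
$$(x,y)=\big(e/a_n,\,-n\log(1-v)\big)$$
restricted to $\mathcal A\cap\{v<1\}$. We regard it as a measure on $[0,\infty]\times[0,\infty)$.

Apply the representation with $h=1$ and sample size $\lfloor ns\rfloor$. By monotonicity in $s$, it gives $\int e^{-sy}d\nu_n\to s^{-m}$ for every $s>0$. Thus the $y$-marginals converge vaguely to $y^d\,dy/d!$, and
$$P(\mathcal A,\ v\le u)\sim u^m\qquad(u\downarrow0).$$
The measures $e^{-sy}\nu_n$ are tight. So every subsequence has a further subsequence along which $\nu_n$ converges vaguely to some $\nu$ and, for all $s>0$,
$$
\Delta_{\lfloor ns\rfloor}/a_n\ \Longrightarrow\ P_s:=s^m\int e^{-sy}\,\nu(\,\cdot\,,dy). \tag{6}
$$
All the laws $P_s$ have the same null sets.

**Step 2: necessity of (a).** Suppose that $\Delta_n/a_n\Rightarrow\xi$, with $\xi$ nondegenerate. Then $a_n\to0$. Put $H(x)=-\log P(\xi>x)$. Along a subsequence as above, $P_1$ is the law of $\xi$, so each $P_s$ is nondegenerate and carried by $[0,\infty)$. By convergence of types, $P_s$ is the law of $\xi/k_s$ for some $k_s\in(0,\infty)$, with $k_1=1$.

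Pass to a further subsequence along which $nD(a_nx)$ converges, at continuity points, to a nondecreasing right-continuous function $D^*$ with values in $[0,\infty]$. Lemma 1 and right continuity give, for all $x,s>0$,
$$
e^{-sD^*(x)}\le P(\xi>k_sx)\le P\{\operatorname{Poisson}(sD^*(x))\le d\}. \tag{7}
$$

If $\xi$ were bounded, equality of the null sets would force $k_s=1$ for all $s$. Letting $s\to\infty$ in (7) would then make $\xi$ degenerate. Thus $\xi$ is unbounded. By (7), $D^*$ is finite and tends to infinity, and $H(k_sx)\sim sD^*(x)$ as $x\to\infty$. In particular, $H(k_sx)/H(x)\to s$.

Consider all pairs $(\log k,\log s)$ for which $H(kx)/H(x)\to s$ as $x\to\infty$. They form an additive subgroup of $\mathbb R^2$ that depends only on the law of $\xi$. Since $H$ is nondecreasing, this subgroup avoids $[0,\infty)\times(-\infty,0)$. A lattice of rank two meets that quadrant, so the subgroup lies on a line. Hence $k_s=s^\gamma$, where $\gamma>0$ does not depend on the subsequence.

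Letting $s\to\infty$ in (7) now shows that $D^*(x)>0$ and
$$D^*(x)=\lim_{s\to\infty}H(s^\gamma x)/s .$$
It follows that $D^*(x)=D^*(1)x^{1/\gamma}$, and that $D^*(1)$ does not depend on the subsequence. Inverting, we get $\delta(s/n)/a_n\to(s/D^*(1))^\gamma$ along the full sequence. Since $\delta$ is monotone, (a) follows. We may henceforth take $a_n=\delta_n$.

**Step 3: the product form.** By (6) and Step 2, for all bounded continuous $h$,
$$
s^m\int h(x)e^{-sy}\,d\nu=Eh(s^{-\gamma}\xi),\qquad s>0.
$$
By uniqueness of Laplace transforms, this identity determines $\nu$. So the whole sequence $\nu_n$ converges. For each $\rho>0$, the image of $\rho^m\nu$ under $(x,y)\mapsto(\rho^\gamma x,\rho y)$ satisfies the same identity, and therefore equals $\nu$. Thus, for Borel sets $S$,
$$
\nu\{x/y^\gamma\in S,\ y\le\rho\}=\rho^m\,\nu\{x/y^\gamma\in S,\ y\le1\}.
$$
In the coordinates $(x/y^\gamma,y)$, the measure $\nu$ is consequently the product of the law of some variable $B$ and $y^d\,dy/d!$.

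Under (a), $\delta(v)/(\delta_ny^\gamma)\to1$ uniformly for $y$ in compact subsets of $(0,\infty)$. The mass near $y=0$ is negligible by Step 1. Hence $\nu_n$ converges to this product measure if and only if, for every $\rho>0$, the conditional law of $e/\delta(v)$ given $\mathcal A\cap\{v\le\rho/n\}$ converges to that of $B$. Since $P(\mathcal A,v\le u)\sim u^m$, this is equivalent to (b). Necessity is proved.

**Step 4: sufficiency and moments.** Under (a) and (b), the last equivalence and (6) give $\Delta_n/\delta_n\Rightarrow T_m^\gamma B$. Lemma 1 gives $\liminf P(\Delta_n>\delta_n/2)\ge\exp(-1)$. So $B$ is not identically zero, and the limit is nondegenerate.

By Potter's bounds and the boundedness of $\delta$, we have $\delta(s/n)\le C's^{2\gamma}\delta_n$ for all $s\ge1$. Lemma 1 then gives
$$P(\Delta_n>C's^{2\gamma}\delta_n)\le2^d\exp(-s/2).$$
All positive powers of $\Delta_n/\delta_n$ are therefore uniformly integrable. ∎

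**Remark 3.** Under (A), Theorem 1 restricts $\gamma$ to $[1/m,1]$, and every such value occurs. Lemma 3 with $\beta=0$ and $\phi(z)=\|z\|^k$, $k\ge1$, gives $\gamma=k/(k+d)$.

For $\gamma=1$, let $G$ be affine on $\Omega$. Assume (A), and suppose that $f^*(z,G(z)-t)\to\theta(z)$ as $t\downarrow0$. The coupling in Lemma 3 applies with $A_n=I$ and $a_n=1/n$, all caps now being bounded. It shows that $n\Delta_n$ converges in total variation to the value at zero of the lower envelope of a Poisson process with intensity $\theta(z)$ on $\Omega\times\mathbb R_+$. This law has no atoms.

**Corollary 2.** *For every $p+q\ge3$, there is a twice continuously differentiable, strictly concave $G$, with $f^*$ constant on $K$, for which $\Delta_n/a_n$ has no nondegenerate limit under any choice of $a_n$.*

*Proof.* Put $\varphi(\rho)=\rho^{4+\sin\log\log(1/\rho)}$. With $L=\log(1/\rho)$ and $k=4+\sin\log L+\cos\log L$, we have
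$$
\rho\varphi'/\varphi=k,\qquad \rho^2\varphi''/\varphi=k^2-k+O(1/L).
$$
Since $k>2$ and $\varphi(\rho)\le\rho^3$, the function $G(z)=2-\varphi(\|z\|)$ is strictly concave and twice continuously differentiable on a small ball $\{\|z\|\le r\}$. Take $K=\{\|z\|\le r,\ 1/2\le w\le G(z)\}$, and let $f$ be constant on the part $\{u\le2\}$ of the corresponding cone.

Here $\mathcal V(2\varphi(\rho))$ is a constant multiple of $\varphi(\rho)\rho^d$. So $\log\mathcal V(t)/\log t$ has both $1+d/5$ and $1+d/3$ as limit points as $t\downarrow0$. If (a) held, Theorem 1 and monotonicity would force this ratio to converge to $1/\gamma$. ∎

This example satisfies the assumptions (A1) and (A2) under which PJS prove their rate.

## 4. Inference without estimation of $\kappa$

Corollary 2 shows that inference for general cones cannot rest on a limit law for $\Delta_n$. We instead test each candidate value of the edge, conditionally on the hull enlarged by that value. The conditional uniformity of points inside a hull is a familiar tool in volume estimation [Baldin and Reiß (2016)]. Deng, Han and Sen (2020) constructed pivots of a different kind for smooth convex regression. Our criterion of optimality at each individual frontier follows Cai, Low and Xia (2013).

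We add a continuity condition in the vertical direction only.

**(A′)** For a nondecreasing function $\omega$ with $\omega(0+)=0$,
$$|\log f^*(z,w)-\log f^*(z,w')|\le\omega(|w-w'|)\qquad\text{whenever }(z,w),(z,w')\in N.$$

For $\lambda\ge\hat\lambda$, let $\hat G_\lambda$ be the least concave majorant of the points $(Z_i,W_i)$ and $(0,\lambda)$. It equals $-\infty$ outside the convex hull of their projections, and each of its values is given by a linear program. Define
$$
\psi_\lambda(z)=2\lambda-\hat G_\lambda(z)-\hat G_\lambda(-z)\ge0,\qquad t_i=\hat G_\lambda(Z_i)-W_i .
$$
Give observation $i$ the score $\sigma_i=t_i+2\psi_\lambda(Z_i)$ if $t_i>0$ and $\|Z_i\|\le r$, and the score $\infty$ otherwise.

Fix an integer $k\ge1$. Let $I$ index the $k$ smallest scores, with ties broken by index, and let $\sigma_*$ be the next smallest score. Put
$$
V_i=\frac{\sigma_*-\sigma_i}{\sigma_*-\sigma_i+t_i}\quad(i\in I),\qquad \mathsf p_n(\lambda)=\max_{i\in I}V_i^k ,
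$$
with $\mathsf p_n(\lambda)=0$ if $\sigma_*=\infty$. For $0<\alpha<1$, our confidence set is
$$
\mathcal C_n=\{\lambda\ge\hat\lambda:\mathsf p_n(\lambda)\ge\alpha\}.
$$
It involves no estimate of the rate, the curvature or the density. In the next theorem, $c$ and $C$ may also depend on $k$ and $\alpha$.

**Theorem 4.** *Assume* (A) *and* (A′). *For $0<\eta\le\varepsilon/13$,*
$$
d_{\rm TV}\big(\mathsf p_n(\lambda_0),\operatorname{Uniform}(0,1)\big)\le k\,\omega(13\eta)+Ce^{-c\eta/\delta_n},
$$
$$
P\big(\mathcal C_n\not\subset[\hat\lambda,\ \lambda_0+26\alpha^{-1/k}\eta]\big)\le Ce^{-c\eta/\delta_n}.
$$
*Consequently, $P(\lambda_0\in\mathcal C_n)\to1-\alpha$ and $\operatorname{diam}\mathcal C_n=O_p(\delta_n)$, uniformly over all distributions satisfying* (A) *and* (A′) *with the given constants and $\omega$.*

*Proof.* We may assume $\eta\ge\delta_n$, so that $n\mathcal V(\eta)\ge c\eta/\delta_n$. Subtracting a linear function of $z$ from all heights does not change the scores. We may therefore assume $G\le\lambda_0$. Then $G\ge\lambda_0-\eta$ on $\mathcal M=\mathcal M(\eta)$. Put $\rho=\alpha^{1/k}/8$ and $\mathcal M_0=\mathcal M/(2d)$.

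**Step 1: an upper bound on $\sigma_*$.** By John's theorem, there are linear coordinates in which $\mathcal M$ contains the unit ball and lies in the ball of radius $\sqrt d$. In these coordinates, consider the $2^d$ cubes
$$\prod_{j\le d}\pm\big[1/(2\sqrt d),\,1/\sqrt d\big].$$
Each lies in $\mathcal M$ and has volume at least $c|\mathcal M|$. Any choice of one point from each cube has a convex hull containing $\mathcal M_0$.

By (A) and binomial tail bounds, the following two statements hold outside an event of probability $Ce^{-c\eta/\delta_n}$.

- Each cube contains some $Z_i$ with $G(Z_i)-W_i\le\eta$.
- At least $k+1$ observations have $Z_i\in\rho\mathcal M_0$ and $3\eta\le G(Z_i)-W_i\le4\eta$.

Suppose that both hold, and let $\lambda=\lambda_0+h$ with $h\ge0$. The first statement gives $\hat G_\lambda\ge\lambda_0-2\eta$ on $\mathcal M_0$. By concavity, $\hat G_\lambda\ge\lambda-\rho(h+2\eta)$ on $\rho\mathcal M_0$. Also $\hat G_\lambda\le\lambda$ everywhere. The observations in the second statement thus have $0<t_i\le h+5\eta$ and $\psi_\lambda(Z_i)\le2\rho(h+2\eta)$. Hence
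$$
\sigma_*\le(1+4\rho)h+13\eta\qquad\text{for all }h\ge0. \tag{8}
$$

**Step 2: the diameter.** We have $\hat G_\lambda\le G+h$ and $G(z)+G(-z)\le2\lambda_0$. So, whenever $\psi_\lambda(z)$ is finite,
$$
\hat G_\lambda(z)-w+\psi_\lambda(z)=2\lambda-\hat G_\lambda(-z)-w\ \ge\ h+G(z)-w. \tag{9}
$$
For $i\in I$, this gives $\sigma_i\ge t_i+\psi_\lambda(Z_i)\ge h$ and $t_i\ge2h-\sigma_i$.

Put $\zeta=\sigma_*-h$. Then $\sigma_*-\sigma_i\le\zeta$ and $t_i\ge h-\zeta$. If $h>26\alpha^{-1/k}\eta$, then (8) gives $\zeta/h<\alpha^{1/k}$. It follows that $V_i\le\zeta/h<\alpha^{1/k}$ for all $i\in I$, and so $\lambda\notin\mathcal C_n$. This proves the second bound.

**Step 3: the level.** Take $\lambda=\lambda_0$, and fix a set $J$ of $k$ indices. Compute the majorant $\hat G^J$, the function $\psi^J$ and the smallest score $\sigma^J$ from $(0,\lambda_0)$ and the observations outside $J$.

Adding or deleting points strictly below a concave majorant does not change it. Therefore, up to a null set, the event $\{I=J,\ \sigma_*<\infty\}$ occurs exactly when $\sigma^J<\infty$ and, for every $i\in J$,
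$$
\|Z_i\|\le r,\qquad \hat G^J(Z_i)-\sigma^J+2\psi^J(Z_i)<W_i<\hat G^J(Z_i). \tag{10}
$$
On this event $\sigma_*=\sigma^J$, and $V_i$ is the relative position of $W_i$ in the interval in (10).

Condition on this event, on the observations outside $J$, and on $(Z_i)_{i\in J}$. The heights $W_i$, $i\in J$, are then independent, with densities proportional to $f^*(Z_i,\cdot)$ on those intervals. By (9) with $h=0$, each interval lies in $[G(Z_i)-\sigma^J,\,G(Z_i)]$.

If $\sigma^J\le13\eta$, assumption (A′) shows that each $V_i$ has conditional density at least $e^{-\omega(13\eta)}$ on $(0,1)$. Their joint law is then within $k\omega(13\eta)$ of the uniform law on $(0,1)^k$. Under that law, $\max_iV_i^k$ is uniform. Summing over $J$ and using (8) with $h=0$ proves the first bound.

For the final assertions, take $\eta=n^{-1/m}\log n$ in the first bound and $\eta=s\delta_n$ in the second, and use Theorem 1. ∎

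**Remark 4.** The order $\delta_n$ cannot be improved at any cone. The alternative distribution in Theorem 1 retains (A′). If a confidence set has level $1-\alpha$ at both distributions, then under the original one it contains both edges with probability at least $1-2\alpha-C/s$. Its diameter is then at least $\delta_n/s$.

The set $\mathcal C_n$ need not be an interval. The interval $[\hat\lambda,\sup\mathcal C_n]$ has the same order of length, but may be conservative. It is natural to ask for an upper limit with exact level. We show that one cannot be had at the optimal rate, whether by plug-in, bootstrap or subsampling.

For small $r$, let $\mathcal P_0$ consist of the uniform distributions on the parts $\{u\le2\}$ of the cones with sections
$$\{\|z\|\le r,\ 1/2\le w\le G(z)\},$$
where $G$ is continuous and concave and $3/2\le G\le2$. These distributions satisfy (A) and (A′) with common constants and $\omega=0$.

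**Theorem 5.** *Let $0<\alpha<1$, and let $\bar\lambda_n$ be statistics such that $P(\lambda_0\le\bar\lambda_n)\to1-\alpha$ uniformly over $\mathcal P_0$. Then, for every $s>0$,*
$$
\liminf_{n\to\infty}\ \sup_{P\in\mathcal P_0}P(\bar\lambda_n>\lambda_0+s\delta_n)\ge1-\alpha .
$$

*Proof.* Let $P_0$ correspond to $G\equiv2$, and put
$$
\tau_i=n(2-W_i),\qquad L_n(b)=\min_i(\tau_i+b^\top Z_i),\qquad \upsilon_n=n(2-\bar\lambda_n).
$$
For $a_0,a_1>0$ and $b\ne0$, consider the frontier $2-\max(a_0,a_1-b^\top z)/n$. Its sample law is $P_0$ conditioned on $\{L_n(0)>a_0,\ L_n(b)>a_1\}$. Its edge exceeds $\bar\lambda_n$ exactly when $\upsilon_n>\max(a_0,a_1)$. The hypothesis therefore gives
$$
P_0\{L_n(0)\wedge\upsilon_n>a_0,\ L_n(b)\wedge\upsilon_n>a_1\}
=\alpha P_0\{L_n(0)>a_0,\ L_n(b)>a_1\}+o(1). \tag{11}
$$

Fix nonzero vectors $b_j\to0$. Every subsequence has a further subsequence along which $\upsilon_n$, $L_n(0)$ and all the $L_n(b_j)$ converge jointly in law under $P_0$, in the extended real line. Call the limits $\upsilon$, $L(0)$ and $L(b_j)$. The variables $L(b)$ are distributed as the minima of $\tau+b^\top z$ over a homogeneous Poisson process on $\{\|z\|\le r\}\times\mathbb R_+$. In particular, $L(0)$ is exponential, $L(b_j)\ne L(0)$ almost surely, and $L(b_j)\to L(0)$.

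By (11), the law of $(L(0)\wedge\upsilon,\ L(b_j)\wedge\upsilon)$ on $(0,\infty)^2$ is $\alpha$ times that of $(L(0),L(b_j))$. It therefore gives no mass to the diagonal. Thus $P\{0<\upsilon<L(0)\wedge L(b_j)\}=0$, and letting $j\to\infty$ gives $P\{0<\upsilon<L(0)\}=0$. By the portmanteau theorem, for each $M>1$,
$$
P_0\{1\le\upsilon_n\le M,\ L_n(0)\ge M\}\to0 .
$$

The probability $P_0\{L_n(0)\ge M\}$ has a positive limit. So, under the frontier $G\equiv2-M/n$, we have $P(1\le\upsilon_n\le M)\to0$. By hypothesis, $P(\upsilon_n\le M)\to1-\alpha$ under this frontier. Hence
$$
P\{\bar\lambda_n>\lambda_0+(M-1)/n\}\to1-\alpha .
$$
For these frontiers $\delta_n\le C/n$, with $C$ independent of $M$. Taking $M$ large completes the proof. ∎

## 5. Discussion

The cone structure was used only to reach (2). The arguments therefore also apply to the convex hull of a compactly supported sample, which is the variable returns-to-scale estimator before free disposability is imposed. One takes $Z_i$ to consist of $X_i-x_0$ and the component of $Y_i$ orthogonal to $y_0$, and sets $m=p+q$.

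Some questions remain. Theorem 3 determines the form of every limit, but we have computed the factor $B$ only for quadratic frontiers. Its condition (b) is stated through $m$ random points, and a purely geometric equivalent would be useful. The set $\mathcal C_n$ requires an integer $k$ and a radius $r$ on which (A) and (A′) hold. Any fixed valid choice gives the optimal order, but we have not optimized these choices or studied them by simulation.
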